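\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1$^\circ$.}}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Existence and convergence rates for the Radon--Wasserstein gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Radon--Wasserstein gradient flow of the relative entropy is a sampling dynamics on $\R^d$ whose velocity is computed from one-dimensional projections. The equation has so far only been derived formally, and the convergence theorem for its regularization gives no rate. Here we construct global weak solutions from all initial data of finite entropy, for potentials with bounded Hessian that are uniformly convex outside a ball. We show that every weak solution converges to the target and that, up to logarithms, it spends time at most $\eps^{-\max\{2,d-3\}}$ at $W_1$ distance more than $\eps$ from it. For the Gaussian target the exponent is optimal when $d\ge5$, and reaching a fixed relative accuracy can take time exponential in $d$. In the plane we construct solutions whose entropy decays at the optimal rate $1/t$, again up to logarithms. The main tool is a transport--information inequality for the projected Fisher information, which requires no bound on the density.
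\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[] $\Pt(\R^d)$ -- probability measures with finite second moment; we identify measures with their densities
\item[] $W_1$, $W_2$ -- the Wasserstein distances; $B_r$ -- the open ball of radius $r$ about the origin
\item[] $d\theta$ -- the uniform probability measure on $\Sph$; $\D=\Sph\times\R$ carries the measure $d\theta\,dp$
\item[] $R_\theta\rho=\rho^\theta$ -- the image of $\rho$ under $x\mapsto x\cdot\theta$; $R\rho$ -- the measure $d\rho^\theta\,d\theta$ on $\D$
\item[] $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ -- the Fourier transform; on $\D$, it and all convolutions act in $p$
\item[] $K_w=w^{-n}K(\cdot/w)$ -- the dilation of a kernel $K$ on $\R^n$
\item[] $\mu=e^{-U}$ -- the target; $L=\Delta-\nabla U\cdot\nabla$; $\gamma_n$ -- the standard Gaussian on $\R^n$
\item[] $H(\rho)=H(\rho\,|\,\mu)=\int\log(\rho/\mu)\,d\rho$ -- the relative entropy
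\item[] $I(\rho)$ -- the dissipation; see \eqref{def:I}
\item[] $T_\eps$ -- the time a solution spends at distance more than $\eps$ from $\mu$; see \eqref{def:T}
\end{itemize}

\section{Introduction}

Hess-Childs, Slep\v{c}ev, and Xu~\cite{HSX} introduced the Radon--Wasserstein (RW) geometry in order to sample from high-dimensional distributions with interacting particles. In this geometry a velocity field is an average of ridge fields $\theta\,u^\theta(x\cdot\theta)$. The gradient flow of the relative entropy then requires only one-dimensional density estimates, and its particle approximations have a cost per step that is linear in the dimension and in the number of particles.

The theory in~\cite{HSX} concerns two regularized equations with a fixed smoothing kernel. Both are shown to be well posed, and one is shown to converge to the target, without a rate. The RW flow itself is derived formally. To our knowledge, it has remained open whether this flow has solutions, whether they converge, and how long convergence takes.

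Here we prove existence and convergence in every dimension $d\ge2$, and we determine the exponent of the convergence time for $d\geq5$. The difficulty is that the dissipation sees only the projections of the solution, and is weighted by the inverse of their densities. These densities may vanish or be very large, and the entropy does not control them pointwise.

\subsection{Setting}
Throughout, $d\ge2$ and $\mu=e^{-U}$ is a probability density satisfying
\begin{equation}\label{ass:U}
U\in C^2(\R^d),\qquad \sup|\nabla^2U|<\infty,\qquad \nabla^2U\ge\lambda\,\mathrm{Id}\ \text{ outside some ball},
\end{equation}
for some $\lambda>0$. Multimodal targets are allowed. It follows that $|\nabla U|\le C(1+|x|)$, that $x\cdot\nabla U\ge\frac\lambda2|x|^2$ for large $|x|$, and that $\int|x|^2d\rho\le C(1+H(\rho))$.

For $\rho\in\Pt(\R^d)$ let $j^\theta=j^\theta[\rho]$ be the projection of $\theta\cdot(\nabla\rho+\rho\nabla U)$. This is the distribution on $\R$ given by
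\begin{equation}\label{def:j}
\langle j^\theta,u\rangle=\int_{\R^d}\big(u(x\cdot\theta)\,\theta\cdot\nabla U(x)-u'(x\cdot\theta)\big)\,d\rho(x).
\end{equation}
If there is a Borel function $a$ on $\D$ with $j^\theta=a^\theta\rho^\theta$ for a.e.\ $\theta$, we define the dissipation, or projected Fisher information, by
\begin{equation}\label{def:I}
I(\rho)=\int_{\Sph}\int_\R|a^\theta|^2\,d\rho^\theta\,d\theta .
\end{equation}
Otherwise $I(\rho)=\infty$. The RW gradient flow of $H$ \cite[Proposition 2.12]{HSX} is
\begin{equation}\label{eq:RW}
\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0,\qquad v_t(x)=-\int_{\Sph}\theta\,a_t^\theta(x\cdot\theta)\,d\theta,\qquad j^\theta[\rho_t]=a_t^\theta\rho_t^\theta .
\end{equation}
Along smooth solutions $\frac{d}{dt}H(\rho_t)=-I(\rho_t)$.

\begin{definition}\label{def:sol}
A \emph{weak solution} is a narrowly continuous curve $(\rho_t)_{t\ge0}$ in $\Pt(\R^d)$, together with a Borel function $a_t^\theta(p)$, such that:
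\begin{enumerate}
\item[(i)] $j^\theta[\rho_t]=a_t^\theta\rho_t^\theta$ for a.e.\ $(t,\theta)$;
\item[(ii)] $H(\rho_t)+\int_0^tI(\rho_s)\,ds\le H(\rho_0)<\infty$ for all $t\ge0$;
\item[(iii)] the continuity equation in \eqref{eq:RW} holds in distributions on $(0,\infty)\times\R^d$.
\end{enumerate}
\end{definition}

Jensen's inequality gives $\|v_t\|^2_{L^2(\rho_t)}\le I(\rho_t)$, so (iii) is meaningful. By \cite[Theorem 8.3.1]{AGS},
\begin{equation}\label{eq:speed}
W_2^2(\rho_s,\rho_t)\le(t-s)\int_s^t\|v_r\|^2_{L^2(\rho_r)}\,dr\qquad\text{for }0\le s\le t .
\end{equation}
We measure the speed of convergence by
\begin{equation}\label{def:T}
T_\eps=\big|\{t\ge0:\ W_1(\rho_t,\mu)>\eps\}\big| .
\end{equation}
This quantity bounds from above the first time at which the accuracy $\eps$ is reached.

\subsection{Summary of results}
We write $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, constants depend only on $d$ and $U$. We set
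\[q=\max\{2,\,d-3\}.\]

\emph{Existence.} Theorem~\ref{thm:exist} shows that every $\rho_0$ of finite entropy is the initial datum of a global weak solution. The solution is a limit of the regularized flows of~\cite{HSX} as the regularization is removed. We pass to the limit in the nonlinearity by using the compactness gained from averaging over directions.
\smallskip

\emph{Comparison of the dissipation with the Wasserstein distance.} The central estimate of the paper is Theorem~\ref{thm:WI}. It states that for all $\rho\in\Pt(\R^d)$ with small dissipation,
\[W_1(\rho,\mu)\lesssim I(\rho)^{1/q}\,\log^{2d+3}\frac1{I(\rho)} .\]
The exponent can be guessed as follows. A ripple of unit amplitude and wavelength $w$ changes $\mu$ by about $w$ in $W_1$. Projection reduces its $L^2$ norm by $w^{(d-1)/2}$ and differentiation multiplies it by $w^{-1}$, so $I\approx w^{d-3}$. This heuristic assumes that the projections of $\rho$ are bounded. The proof replaces that assumption by a pointwise potential estimate, Lemma~\ref{lem:potential}.
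\smallskip

\emph{Long-time behavior.} By Theorem~\ref{thm:conv}, every weak solution converges to $\mu$ in $W_2$ and satisfies
\[T_\eps\lesssim H(\rho_0)\,\eps^{-q}\log^{q(2d+3)}(1/\eps).\]
In the plane the dissipation also controls the entropy. Theorem~\ref{thm:plane} uses this to produce, from every datum, a solution with $H(\rho_t)\lesssim t^{-1}$ and $T_\eps\lesssim\eps^{-1}$ up to logarithms.
\smallskip

\emph{Slow solutions.} For $\mu=\gamma_d$ and $d\ge5$, Theorem~\ref{thm:slow} gives data with $H(\rho_0)\le15d$ such that every weak solution satisfies
\[W_1(\rho_t,\gamma_d)>\sigma\sqrt d\qquad\text{for all }\ t\le c\,(30\sigma)^{-(d-3)}\big/\sqrt{\log(1/\sigma)} .\]
Here $\sigma\le1/100$ is arbitrary and $c$ is an absolute constant. Thus the exponent $d-3$ is optimal, and the worst-case time at fixed $\sigma$ is at least exponential in $d$. Theorem~\ref{thm:tail} gives the lower bound $\eps^{-1}$, up to logarithms, in every dimension. It matches the planar result and rules out a uniform exponential rate.
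\smallskip

We do not prove uniqueness. Apart from Theorem~\ref{thm:plane}, our upper and lower bounds hold for all weak solutions and so do not depend on it. For $d=3,4$ we only show that the optimal exponent of $T_\eps$ lies between $1$ and $2$.

\subsection{Related works}
The closest work is~\cite{HSX}, from which we take the equation and its regularization. The RW flow is akin to Stein variational gradient descent. For that flow, Lu, Lu, and Nolen~\cite{LLN} proved qualitative convergence, and Duncan, N\"usken, and Szpruch~\cite{DNS} showed that regular kernels give no spectral gap. Chizat, Colombo, Colombo, and Fern\'andez-Real~\cite{CCCF} recently obtained sharp local polynomial rates in strong norms. Our rates are in a weak metric, but they are global. The equation is also different, since the kernel implicit in \eqref{eq:RW} is singular and depends on the solution.

Several other dynamics are driven by projections. For the sliced Wasserstein flow of Bonnotte~\cite{Bon} with standard Gaussian target, Cozzi and Santambrogio~\cite{CS} proved that the squared sliced distance decays like $1/t$. They combine the entropy with a second, sliced, Lyapunov functional, and we do the same in Section~\ref{sec:slow}. Rates for discrete schemes between Gaussian measures are studied in~\cite{Drax,TBN}.

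Transport--information inequalities for the full Fisher information are developed in~\cite{GLWY}. We reduce our inequality to the Poisson equation for $L$, as in the diffusion form of Stein's method~\cite{GDVM}. We then smooth the test function and decompose it into ridge functions, as is done to compare Wasserstein and sliced Wasserstein distances in~\cite{Bon,CFMW,Zig}. The decomposition is a version of the wavelet inversion of the Radon transform~\cite{Rub}.

Park and Slep\v{c}ev~\cite[Section 7.2]{PS} bound the $L^2(R\rho)$ norm of the derivatives of the ridge profiles by a Sobolev norm of order $(d+1)/2$, when $\rho$ has bounded density and bounded support. Proposition~\ref{prop:weighted} is a substitute for their bound when one only knows that $I(\rho)$ is small. Its proof is modeled on trace inequalities in potential theory~\cite{AH}.

\section{Basic properties of the dissipation}\label{sec:basic}

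In Section~\ref{ssec:radon} we collect the facts about the Radon transform that we need. In Section~\ref{ssec:tails} we test the dissipation against averages of ridge fields, and deduce that it controls the tails of a measure.

\subsection{Preliminaries on the Radon transform}\label{ssec:radon}
We refer to~\cite{Hel} for background. For $f\in L^1(\R^d)$ we have $\|Rf\|_{L^1(\D)}\le\|f\|_{L^1}$ and $\widehat{R_\theta f}(\kappa)=\hat f(\kappa\theta)$. Plancherel's theorem in polar coordinates then gives, for $f\in L^1\cap L^2$,
\begin{equation}\label{eq:plancherel}
\frac1{2\pi}\int_{\Sph}\int_\R|\kappa|^{d-1}|\widehat{R_\theta f}(\kappa)|^2\,d\kappa\,d\theta=c_d^{-1}\|f\|_{L^2}^2,\qquad c_d=\frac{|\Sph|}{2(2\pi)^{d-1}} .
\end{equation}
If $\hat\psi$ is continuous and rapidly decreasing, Fourier inversion in polar coordinates gives the ridge decomposition
\begin{equation}\label{eq:ridge}
\nabla\psi(x)=\int_{\Sph}\theta\,u^\theta(x\cdot\theta)\,d\theta,\qquad \widehat{u^\theta}(\kappa)=c_d\,i\kappa|\kappa|^{d-1}\hat\psi(\kappa\theta).
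\end{equation}

The next lemma is an elementary counterpart of the averaging lemmas of kinetic theory~\cite{GLPS}.

\begin{lemma}[Compactness]\label{lem:compact}
If $f_i\rightharpoonup f$ weakly in $L^1(\R^d)$, then $Rf_i\to Rf$ strongly in $L^1(\D)$.
\end{lemma}

\begin{proof}
Let $\mathcal K_M=\{g:\ |g|\le M\mathbf 1_{B_M}\}$. Any sequence in $\mathcal K_M$ has a subsequence $g_i$ converging weakly in $L^2$ to some $g\in\mathcal K_M$. Then $\hat g_i\to\hat g$ pointwise and boundedly. The weight $|\xi|^{1-d}$ is locally integrable and vanishes at infinity, so
\[\|Rg_i-Rg\|^2_{L^2(\D)}=C\int|\xi|^{1-d}|\hat g_i-\hat g|^2\,d\xi\longrightarrow0 .\]
All these functions vanish for $|p|>M$. Hence $R\mathcal K_M$ is compact in $L^1(\D)$.

By the Dunford--Pettis theorem, the $L^1$ distance from $f_i$ to $\mathcal K_M$ tends to zero as $M\to\infty$, uniformly in $i$. Therefore $\{Rf_i\}$ is totally bounded in $L^1(\D)$. It also converges weakly to $Rf$, and the claim follows.
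\end{proof}

\subsection{Ridge fields and tails}\label{ssec:tails}
Let $\rho\in\Pt(\R^d)$ with $I(\rho)<\infty$. By a cutoff argument, for a.e.\ $\theta$ the identity $\langle j^\theta,u\rangle=\int ua^\theta\,d\rho^\theta$ extends to all $u\in C^1(\R)$ with bounded derivative. Now let $u$ and $\partial_pu$ be continuous on $\D$, with $\partial_pu$ bounded, and set $X(x)=\int\theta\,u^\theta(x\cdot\theta)\,d\theta$. Integrating in $\theta$ gives
\begin{equation}\label{eq:stein}
\Big|\int(X\cdot\nabla U-\nabla\cdot X)\,d\rho\Big|=\Big|\int_\D ua\,dR\rho\Big|\le I(\rho)^{1/2}\,\|u\|_{L^2(R\rho)} .
\end{equation}
For $X=\nabla\psi$ the left-hand side equals $|\int L\psi\,d\rho|$.

\begin{lemma}[Tail bound]\label{lem:tail}
For all $\rho\in\Pt(\R^d)$ and $r\ge0$,
\[\int_{|x|\ge2r+2}|x|^2\,d\rho\lesssim I(\rho)+e^{-r}.\]
\end{lemma}

\begin{proof}
Assume $I(\rho)<\infty$. Let $\omega(p)=\cosh p/(\cosh p+e^r)$, so that $0<\omega<1$ and $|\omega'|\le\omega(1-\omega)$. We apply \eqref{eq:stein} with $u^\theta(p)=p\,\omega(p)$. Set
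\[b(x)=\int(x\cdot\theta)^2\omega(x\cdot\theta)\,d\theta,\qquad B=\int b\,d\rho<\infty .\]
By symmetry $X(x)=b(x)x/|x|^2$. Since $\omega\lesssim e^{-r}$ on any fixed bounded interval, we have
\[X\cdot\nabla U\ge\tfrac\lambda2b-Ce^{-r},\qquad \partial_pu\le(1+|p|)\,\omega\le\tfrac\lambda4p^2\omega+Ce^{-r}.\]
The second bound gives $\nabla\cdot X\le\frac\lambda4b+Ce^{-r}$. Moreover $\|u\|^2_{L^2(R\rho)}\le B$. Hence $\frac\lambda4B\le Ce^{-r}+\sqrt{I(\rho)B}$, which implies $B\lesssim I(\rho)+e^{-r}$.

Finally let $|x|\ge2r+2$. On a set of directions of fixed positive measure we have $|x\cdot\theta|\ge|x|/2\geq r+1$, and there $\omega(x\cdot\theta)\ge1/2$. Thus $b(x)\gtrsim|x|^2$.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

In this section we obtain weak solutions by removing the regularization in the flow of~\cite{HSX}. Fix an even Schwartz probability density $k$ on $\R$, and let $h,\delta>0$. The gradient flow of $H$ for the regularized metric tensor of \cite[Section 2.3]{HSX} is the continuity equation with velocity
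\begin{equation}\label{eq:RRW}
v[\rho](x)=-\int_{\Sph}\theta\,(k_h*u^\theta)(x\cdot\theta)\,d\theta,\qquad u^\theta=\frac{k_h*j^\theta[\rho]}{n^\theta},\qquad n^\theta=k_h*\rho^\theta+\delta .
\end{equation}
Well-posedness of the regularized flow is established in~\cite{HSX}. We include a short proof of the form that we use.

\begin{lemma}[Regularized flow]\label{lem:reg}
If $H(\rho_0)<\infty$, then \eqref{eq:RRW} has a global solution with initial datum $\rho_0$. For all $t\ge0$ it satisfies
\begin{equation}\label{eq:regdiss}
H(\rho_t)+\int_0^t\!\int_\D u_s^2\,n_s=H(\rho_0),\qquad \|v[\rho_t]\|^2_{L^2(\rho_t)}\le\int_\D u_t^2\,n_t .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants also depend on $k$, $h$, and $\delta$. By \eqref{def:j}, $k_h*j^\theta(p)$ is the integral against $\rho$ of a function which, together with its gradient, is bounded by $C(1+|x|)$. Write $M(\rho)=1+(\int|x|^2d\rho)^{1/2}$. Since $n^\theta\ge\delta$, we obtain
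\[\|v[\rho]\|_{C^2_b}\le CM(\rho),\qquad\|v[\rho]-v[\rho']\|_{C^2_b}\le C\big(M(\rho)+M(\rho')\big)W_2(\rho,\rho').\]
Thus $Y\mapsto v[Y_\#\rho_0]\circ Y$ is locally Lipschitz and of linear growth on $L^2(\rho_0;\R^d)$. The corresponding ODE with $Y_0=\mathrm{id}$ has a global solution. The curve $\rho_t=(Y_t)_\#\rho_0$ solves the continuity equation, and $Y_t$ agrees $\rho_0$-a.e.\ with the flow of diffeomorphisms generated by $v_t=v[\rho_t]$.

By the change of variables formula and the evenness of $k$,
\[\frac d{dt}H(\rho_t)=\int(v_t\cdot\nabla U-\nabla\cdot v_t)\,d\rho_t=-\int\langle j^\theta,k_h*u^\theta\rangle\,d\theta=-\int_\D u^2n .\]
The bound on the velocity follows from Jensen's inequality, since $\int|k_h*u^\theta|^2d\rho^\theta\le\int|u^\theta|^2\,(k_h*\rho^\theta)\,dp$.
\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
Let $H(\rho_0)<\infty$ and $h_i,\delta_i\to0$. Let $\rho^i$ be the corresponding solutions given by Lemma~\ref{lem:reg}. Then a subsequence converges in $W_1$, locally uniformly in time, to a weak solution of \eqref{eq:RW} with initial datum $\rho_0$.
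\end{theorem}

\begin{proof}
\step{1} We first extract limits. By \eqref{eq:regdiss} and \eqref{eq:speed}, the entropies and second moments are uniformly bounded, and $W_2^2(\rho^i_s,\rho^i_t)\le|t-s|H(\rho_0)$. By the Arzel\`a--Ascoli theorem a subsequence converges in $W_1$, locally uniformly in time, to a curve $\rho$. The entropy bound gives uniform integrability, so $\rho^i_t\rightharpoonup\rho_t$ weakly in $L^1$ for every $t$. Lemma~\ref{lem:compact} and dominated convergence in time yield
\begin{equation}\label{eq:strong}
k_{h_i}*R\rho^i\to R\rho\qquad\text{in }L^1((0,T)\times\D)\ \text{ for every }T .
\end{equation}
The functions $\xi_i=u_i\sqrt{n_i}$ are bounded in $L^2((0,\infty)\times\D)$. Passing to a further subsequence, we may assume $\xi_i\rightharpoonup\xi$.

\step{2} Next we identify the limit. By \eqref{eq:strong}, $\sqrt{n_i}\to\sqrt{R\rho}$ in $L^2_{loc}$. Hence $k_{h_i}*j[\rho^i]=\xi_i\sqrt{n_i}$ converges to $\xi\sqrt{R\rho}$ in distributions. By \eqref{def:j} and the $W_1$ convergence, it also converges to $j[\rho]$. So Definition~\ref{def:sol}(i) holds with $a=\xi/\sqrt{R\rho}$, where such quotients are set to zero on $\{R\rho=0\}$. Moreover $I(\rho_t)\le\int_\D\xi_t^2$ for a.e.\ $t$. Condition (ii) now follows from \eqref{eq:regdiss} by lower semicontinuity.

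\step{3} It remains to pass to the limit in the flux. Let $\varphi\in C_c^\infty((0,T)\times\R^d)$, and put
\[z_i=k_{h_i}*R_\theta(\rho_t^i\,\theta\cdot\nabla\varphi),\qquad z=R_\theta(\rho_t\,\theta\cdot\nabla\varphi).\]
As for \eqref{eq:strong}, $z_i\to z$ in $L^1((0,T)\times\D)$. Along a subsequence this convergence and \eqref{eq:strong} also hold almost everywhere. We have
\[z_i^2/n_i\le\|\nabla\varphi\|_\infty^2\;k_{h_i}*R\rho^i .\]
This shows that $z_i/\sqrt{n_i}\to z/\sqrt{R\rho}$ almost everywhere, including on $\{R\rho=0\}$. The majorants converge in $L^1$, so the convergence holds in $L^2$. Therefore
\[\int_0^T\!\!\int\nabla\varphi\cdot v[\rho^i_t]\,d\rho^i_t\,dt=-\int_0^T\!\!\int_\D\xi_i\frac{z_i}{\sqrt{n_i}}\longrightarrow-\int_0^T\!\!\int_\D az=\int_0^T\!\!\int\nabla\varphi\cdot v_t\,d\rho_t\,dt ,\]
which proves (iii).
\end{proof}

\section{Comparisons with the Wasserstein distance and the entropy}\label{sec:compare}

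The main result of this section is the following inequality.

\begin{theorem}[Transport--information inequality]\label{thm:WI}
Let $\rho\in\Pt(\R^d)$ satisfy $I(\rho)\le\eta$, where $0<\eta\le e^{-10}$. Then
\[W_1(\rho,\mu)\lesssim\eta^{1/q}\log^{2d+3}(1/\eta).\]
\end{theorem}

We want to apply \eqref{eq:stein} to the solution of a Poisson equation, so we must estimate ridge profiles in $L^2(R\rho)$. This is done in Section~\ref{ssec:weighted}, and the theorem is proved in Section~\ref{ssec:proof}. In Section~\ref{ssec:plane} we obtain a stronger conclusion in the plane.

Throughout the section $\rho$ and $\eta$ are as in the theorem, and
\[\ell=\log(1/\eta)\ge10,\qquad w_*=\eta^{1/q}\ge\sqrt\eta .\]
Note that $\sqrt\eta\le1/\ell$. Lemma~\ref{lem:tail} with $r=0$ and with $r=\ell$ gives
\begin{equation}\label{eq:tails}
\int|x|^2\,d\rho\lesssim1,\qquad\int_{|x|\ge3\ell}(1+|x|^2)\,d\rho\lesssim\eta .
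\end{equation}

\subsection{Weighted estimates for the Radon transform}\label{ssec:weighted}
Define
\[E_s(p)=\frac1{2s}e^{-|p|/s},\qquad f_s(\theta,p)=1+E_s*\rho^\theta(p),\qquad \nu^\theta=|a^\theta|^2\rho^\theta .\]
Thus $\int\nu^\theta(\R)\,d\theta\le\eta$. Let $\mathcal C(\theta,s)=\{\theta'\in\Sph:|\theta'-\theta|\le s/\ell^2\}$. For $w\ge\sqrt\eta$ let
\[\Sigma(w)=\{2^mw:\ m=1,2,\dots,\ \ 2^mw\le1/\ell\}.\]
This set has at most $\ell$ elements, and their sum is at most $2/\ell$.

The dissipation contains no derivative in $\theta$. However, positivity of $\rho$ forces a smoothed projection to be almost constant on small caps. This lets us bound it at every point by averages of $\nu$.

\begin{lemma}[Potential estimate]\label{lem:potential}
For all $w\ge\sqrt\eta$ and $(\theta,p)\in\D$,
\[f_w(\theta,p)\lesssim\ell+\ell\sum_{s\in\Sigma(w)}s^2\fint_{\mathcal C(\theta,s)}E_s*\nu^{\theta'}(p)\,d\theta' .\]
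\end{lemma}

\begin{proof}
Fix $s\in\Sigma(w)$.

\step{1} We compare nearby directions. Let $\tau\in\{s/2,s\}$ and $\theta'\in\mathcal C(\theta,s)$. For $|x|<3\ell$ we have $|x\cdot(\theta-\theta')|\le6\tau/\ell$, so
\[E_\tau(p-x\cdot\theta)\le e^{6/\ell}E_\tau(p-x\cdot\theta').\]
By \eqref{eq:tails}, the mass outside $B_{3\ell}$ contributes at most $C\eta/\tau\le C/\ell$ to $f_\tau$. Since $f_\tau\ge1$, it follows that
\begin{equation}\label{eq:harnack}
f_\tau(\theta,p)\le(1+C/\ell)\,f_\tau(\theta',p).
\end{equation}
The same holds with $\theta$ and $\theta'$ exchanged.

\step{2} We compare consecutive scales. The $C^1$ function
\[\Phi(p)=\tfrac12\operatorname{sgn}(p)\big(e^{-|p|/s}-e^{-2|p|/s}\big)\]
satisfies $\Phi'=E_{s/2}-E_s$ and $|\Phi|\le sE_s\le\frac12$. Testing $j^{\theta'}=a^{\theta'}\rho^{\theta'}$ against $\Phi(p-\cdot)$ gives, for a.e.\ $\theta'$ and all $p$,
\[(f_{s/2}-f_s)(\theta',p)=\Phi*(a^{\theta'}\rho^{\theta'})(p)-\int\Phi(p-x\cdot\theta')\,\theta'\cdot\nabla U(x)\,d\rho(x).\]
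By the Cauchy--Schwarz inequality, the first term is at most
\[s\,\big(f_s\;E_s*\nu^{\theta'}\big)^{1/2}\le f_s/\ell+\ell s^2\,E_s*\nu^{\theta'} .\]
We split the second term at $|x|=3\ell$. By \eqref{eq:tails}, its modulus is at most $C\ell sf_s+C\eta$. Hence, at the point $(\theta',p)$,
\[f_{s/2}\le(1+C/\ell+C\ell s)f_s+\ell s^2\,E_s*\nu^{\theta'} .\]

\step{3} We use \eqref{eq:harnack} on both sides of this inequality and average over $\theta'\in\mathcal C(\theta,s)$. The result is
\[f_{s/2}(\theta,p)\le(1+C/\ell+C\ell s)f_s(\theta,p)+C\ell s^2\fint_{\mathcal C(\theta,s)}E_s*\nu^{\theta'}(p)\,d\theta' .\]
The product of the factors $1+C/\ell+C\ell s$ over $s\in\Sigma(w)$ is bounded by a constant. The largest element $\bar s$ of $\Sigma(w)\cup\{w\}$ exceeds $1/(2\ell)$, so $f_{\bar s}\le1+\ell$. Iterating from $s=2w$ up to $\bar s$ proves the lemma.
\end{proof}

The right-hand side in Lemma~\ref{lem:potential} need not be bounded uniformly in $\eta$ by a power of $\ell$. The next proof shows that the filtered Radon transform of a bounded function cannot concentrate where it is large.

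\begin{proposition}[Weighted Radon estimate]\label{prop:weighted}
Let $K\in C_c^\infty((-1,1))$ satisfy $|\hat K(\kappa)|\le C|\kappa|^{(d-1)/2}$. Let $F$ be a bounded function supported in $B_{4\ell}$. Then, with a constant depending also on $K$,
\[\|K_w*RF\|^2_{L^2(R\rho)}\lesssim\ell^{3d-1}\,w^{d-1}\,\|F\|_\infty^2\qquad\text{for }w_*\le w\le1 .\]
\end{proposition}

\begin{proof}
Assume $\|F\|_\infty=1$. Set $g=K_w*RF$ and $G=|g|^2+w^2|\partial_pg|^2$.

\step{1} We bound $G$ globally and locally. Since $|\hat K(w\kappa)|^2(1+w^2\kappa^2)\lesssim|w\kappa|^{d-1}$, identity \eqref{eq:plancherel} gives
\begin{equation}\label{eq:global}
\int_\D G\lesssim w^{d-1}\|F\|_{L^2}^2\lesssim\ell^dw^{d-1}.
\end{equation}
Let $s\in\Sigma(w)$ and $\theta'\in\Sph$, and let $J$ be an interval of length $s$. Recall that $g(\theta,p)=\int K_w(p-x\cdot\theta)F(x)\,dx$. On $\mathcal C(\theta',s)\times J$, the function $G$ therefore depends only on the restriction of $F$ to the slab
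\[\{x\in B_{4\ell}:\ \operatorname{dist}(x\cdot\theta',J)\le2s\}.\]
This slab has volume at most $C\ell^{d-1}s$. Applying the first inequality in \eqref{eq:global} to the restriction, we get $\int_{\mathcal C(\theta',s)\times J}G\lesssim\ell^{d-1}s\,w^{d-1}$. Summing over a partition of $\R$ into such intervals yields
\begin{equation}\label{eq:local}
\int_{\mathcal C(\theta',s)}\int_\R G(\theta,p)\,E_s(p-p')\,dp\,d\theta\lesssim\ell^{d-1}w^{d-1}\qquad\text{for all }(\theta',p')\in\D .
\end{equation}

\step{2} The one-dimensional Sobolev inequality gives
\[|g(\theta,p)|^2\lesssim\frac1w\int_{p-w}^{p+w}G(\theta,p')\,dp'\lesssim E_w*G(\theta,p).\]
Hence $\|g\|^2_{L^2(R\rho)}\lesssim\int_\D Gf_w$. We insert Lemma~\ref{lem:potential}. The caps $\mathcal C(\cdot,s)$ all have the same measure, which is at least $c(s/\ell^2)^{d-1}$. By Fubini's theorem, \eqref{eq:global}, and \eqref{eq:local},
\[\int_\D Gf_w\lesssim\ell^{d+1}w^{d-1}+\ell^{3d-2}w^{d-1}\sum_{s\in\Sigma(w)}\eta\,s^{3-d}.\]
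For $w_*\le s\le1$ we have $\eta s^{3-d}\le1$, because $q\ge d-3$. The sum has at most $\ell$ terms, and the claim follows.
\end{proof}

\subsection{Proof of the transport--information inequality}\label{ssec:proof}
For a compactly supported $\phi\in C^2(\R^d)$ let $N(\phi)=\|\phi\|_{C^2}+\Lip(\Delta\phi)$.

\begin{lemma}\label{lem:Lphi}
If $\phi\in C^2$ is supported in $B_{4\ell}$, then $\big|\int L\phi\,d\rho\big|\lesssim\ell^{2d}\,w_*\,N(\phi)$.
\end{lemma}

\begin{proof}
We may assume $N(\phi)=1$.

\step{1} We choose a mollifier whose scale derivative has compactly supported ridge filters. Fix a nonzero, real, even $\chi\in C_c^\infty((-\frac12,\frac12))$. Define $K\in C_c^\infty((-1,1))$ by $\hat K(\kappa)=c\,\kappa^{4d}\hat\chi(\kappa)^2$, with $c$ chosen so that $\int_0^\infty\hat K(\kappa)\kappa^{2-d}d\kappa=1$. Define $\zeta$ on $\R^d$ by
\[\hat\zeta(\xi)=\int_{|\xi|}^\infty\hat K(\kappa)\,\kappa^{2-d}\,d\kappa .\]
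Near the origin, $1-\hat\zeta$ is $|\xi|^{3d+3}$ times a smooth function. So $\hat\zeta\in C^{d+2}$, with rapidly decreasing derivatives. It follows that $|\zeta(x)|\lesssim(1+|x|)^{-d-2}$ and $\int\zeta=1$.

Put $\phi^w=\zeta_w*\phi$. Both $\nabla\phi$ and $\Delta\phi$ are Lipschitz, so $|L\phi-L\phi^w|\lesssim w(1+|x|)$. By \eqref{eq:tails},
\begin{equation}\label{eq:small}
\Big|\int L(\phi-\phi^{w_*})\,d\rho\Big|\lesssim w_* .
\end{equation}
At the other end, the profile \eqref{eq:ridge} of $\phi^1$ satisfies $\|u\|_\infty\lesssim\|\phi\|_{L^1}\lesssim\ell^d$. Thus \eqref{eq:stein} gives
\begin{equation}\label{eq:large}
\Big|\int L\phi^1\,d\rho\Big|\lesssim\ell^d\sqrt\eta\le\ell^dw_* .
\end{equation}

\step{2} We estimate the intermediate scales. The Fourier transform of $\partial_w\phi^w$ is
\[-w^{2-d}|\xi|^{3-d}\hat K(w|\xi|)\,\hat\phi(\xi).\]
Let $F=\nabla\Delta\phi$, so that $\theta\cdot\hat F(\kappa\theta)=-i\kappa^3\hat\phi(\kappa\theta)$. The profile \eqref{eq:ridge} of $\partial_w\phi^w$ is then
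\[u^\theta=c_d\,w^{2-d}\sum_{m=1}^d\theta_m\,K_w*R_\theta F_m .\]
By \eqref{eq:stein} and Proposition~\ref{prop:weighted},
\[\Big|\int L\,\partial_w\phi^w\,d\rho\Big|\lesssim\sqrt\eta\;\ell^{(3d-1)/2}\,w^{(3-d)/2}\qquad\text{for }w_*\le w\le1 .\]
Now $\int_{w_*}^1w^{(3-d)/2}dw\le\ell\max\{1,w_*^{(5-d)/2}\}$. By the choice of $q$, we have $\sqrt\eta\,\max\{1,w_*^{(5-d)/2}\}=w_*$. Integrating in $w$ therefore gives $|\int L(\phi^1-\phi^{w_*})\,d\rho|\lesssim\ell^{2d}w_*$. Together with \eqref{eq:small} and \eqref{eq:large}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WI}]
Let $g$ be $1$-Lipschitz with $\int g\,d\mu=0$, and let $\phi$ be the solution of $L\phi=g$ given by Lemma~\ref{lem:poisson}. Choose $\chi\in C_c^\infty(B_{4\ell})$ equal to $1$ on $B_{3\ell}$, with $\|\chi\|_{C^3}\lesssim1$. Then $N(\chi\phi)\lesssim\ell^3$. The difference
\[L(\chi\phi)-g=(\chi-1)g+2\nabla\chi\cdot\nabla\phi+\phi\,L\chi\]
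vanishes on $B_{3\ell}$ and is bounded by $C(1+|x|^2)$. By Lemma~\ref{lem:Lphi} and \eqref{eq:tails},
\[\int g\,d\rho\lesssim\ell^{2d+3}w_*+\eta .\]
We conclude by Kantorovich--Rubinstein duality.
\end{proof}

\begin{remark}[Optimality of the exponent]
If $\rho$ is the translate of $\mu$ by a vector $y$, then $W_1(\rho,\mu)=|y|$ and $I(\rho)\lesssim|y|^2$. So $q$ cannot be replaced by a number below $2$. For $\mu=\gamma_d$ and $d\ge5$ it cannot be replaced by a number below $d-3$, since the proof of Theorem~\ref{thm:conv} would then contradict Theorem~\ref{thm:slow}. Hence the exponent in Theorem~\ref{thm:WI} is optimal in every dimension.
\end{remark}

\subsection{The entropy in the plane}\label{ssec:plane}

\begin{proposition}[Entropy--dissipation inequality]\label{prop:plane}
Let $d=2$, and let $\rho$ and $\eta$ be as in Theorem~\ref{thm:WI}. Then
\[H(\rho)\lesssim\sqrt\eta\,\log^{10}(1/\eta).\]
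\end{proposition}

\begin{proof}
Write $f=\rho-\mu$ and $\alpha=\sqrt\eta\,\ell^{10}$. Note that $\alpha\lesssim1$.

\step{1} Let $I_\theta=\nu^\theta(\R)$. By \eqref{def:j} and \eqref{eq:tails}, $\partial_p\rho^\theta$ is a measure of total variation at most $\sqrt{I_\theta}+C$. Hence $\|\rho^\theta\|_\infty\le\sqrt{I_\theta}+C$.

Let $\phi\in C_c^\infty$ be supported in a ball of radius $r$. Since $d=2$, its profile \eqref{eq:ridge} satisfies, for every $\theta$,
\[\|u^\theta\|_{L^2(\R)}=c_2\|R_\theta\Delta\phi\|_{L^2(\R)}\lesssim\sqrt r\,\|\Delta\phi\|_{L^2}.\]
We use the equality in \eqref{eq:stein}, apply the Cauchy--Schwarz inequality in each direction, and recall that $\int L\phi\,d\mu=0$. This gives
\begin{equation}\label{eq:planeL}
\Big|\int L\phi\,df\Big|\lesssim\sqrt r\,\|\Delta\phi\|_{L^2}\int\big(I_\theta^{1/2}+I_\theta^{3/4}\big)\,d\theta\lesssim\sqrt{r\eta}\,\|\Delta\phi\|_{L^2}.
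\end{equation}

\step{2} We deduce strong bounds on $f$. Let $\Gamma(x)=\frac1{2\pi}\chi(x)\log|x|$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near the origin. Then $\Delta\Gamma=\delta_0-\beta$ with $\beta\in C_c^\infty(B_1)$. For $g\in C_c^\infty$ and $0<s\le1$, the function $\phi=\Gamma(\cdot/s)*g$ satisfies
\begin{equation}\label{eq:parametrix}
g=L\phi+\beta_s*g+\nabla U\cdot\nabla\phi,\qquad\|\Delta\phi\|_{L^2}\lesssim\|g\|_{L^2}.
\end{equation}

First let $|g|\le1$ be supported in $B_{4\ell}$, and take $s=c/\ell$. Then $\|g\|_{L^2}\lesssim\ell$, $\Lip(\beta_s*g)\lesssim1/s$, and $|\nabla\phi|\lesssim s$. For $c$ small we have $|\nabla U\cdot\nabla\phi|\le\frac12$. Integrating \eqref{eq:parametrix} against $f$ and using \eqref{eq:planeL}, we find
\[|f|(B_{4\ell})\le C\ell^{3/2}\sqrt\eta+C\ell\,W_1(\rho,\mu)+\tfrac12|f|(\R^2).\]
The bounds \eqref{eq:tails} hold for both $\rho$ and $\mu$. With Theorem~\ref{thm:WI} we obtain $|f|(\R^2)\lesssim\sqrt\eta\,\ell^8$, and then
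\begin{equation}\label{eq:TV}
\int(1+|x|^2)\,d|f|\lesssim\alpha .
\end{equation}

Next let $g$ be supported in a unit square $Q$, and take $s=1$. Since $\nabla\Gamma\in L^{4/3}$, we have $\|\beta*g\|_\infty+\|\nabla\phi\|_\infty\lesssim\|g\|_{L^4}$. So \eqref{eq:planeL}--\eqref{eq:TV} give $|\int g\,df|\lesssim\alpha\|g\|_{L^4}$. Thus $f$ has a density, and $\|f\|_{L^{4/3}(Q)}\lesssim\alpha$ uniformly in $Q$.

\step{3} For $y\geq0$ we have $y\log y-y+1\le|y-1|(1+\log_+y)$. Also
\[\log_+(\rho/\mu)\le U_++\log(1+|f|)\lesssim1+|x|^2+|f|^{1/9}.\]
Hence $H(\rho)\lesssim\alpha+\int|f|^{10/9}$. Let $Q_z=z+[0,1)^2$ for $z\in\mathbb Z^2$. Two applications of H\"older's inequality give
\[\int|f|^{10/9}\le\sum_z\|f\|_{L^1(Q_z)}^{2/3}\|f\|_{L^{4/3}(Q_z)}^{4/9}\lesssim\alpha^{4/9}\Big(\sum_z(1+|z|^2)\|f\|_{L^1(Q_z)}\Big)^{2/3}\Big(\sum_z\frac1{(1+|z|^2)^2}\Big)^{1/3}.\]
By \eqref{eq:TV}, the right-hand side is at most $C\alpha^{10/9}\lesssim\alpha$.
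\end{proof}

\section{Long-time behavior}\label{sec:long}

We now combine the inequalities of Section~\ref{sec:compare} with the bound $\int_0^\infty I(\rho_t)\,dt\le H(\rho_0)$.

\begin{theorem}[Convergence of all weak solutions]\label{thm:conv}
Every weak solution of \eqref{eq:RW} satisfies $W_2(\rho_t,\mu)\to0$ as $t\to\infty$. Moreover, for $0<\eps\le\frac12$,
\[T_\eps\lesssim H(\rho_0)\,\eps^{-q}\log^{q(2d+3)}(1/\eps).\]
\end{theorem}

\begin{proof}
Let $\eta(\eps)=c\,\eps^q\log^{-q(2d+3)}(1/\eps)$. If $c$ is small enough, Theorem~\ref{thm:WI} shows that $I(\rho)\le\eta(\eps)$ implies $W_1(\rho,\mu)\le\eps$. By Chebyshev's inequality, $T_\eps\le H(\rho_0)/\eta(\eps)$.

Next let $D_n=\int_n^{n+1}I(\rho_t)\,dt$, so that $D_n\to0$. Choose $t_n\in[n,n+1]$ with $I(\rho_{t_n})\le D_n$. Then $W_1(\rho_{t_n},\mu)\to0$. By Lemma~\ref{lem:tail}, the second moments of $\rho_{t_n}$ are uniformly integrable, so $W_2(\rho_{t_n},\mu)\to0$. Finally, \eqref{eq:speed} gives $W_2^2(\rho_t,\rho_{t_n})\le D_n$ for $t\in[n,n+1]$.
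\end{proof}

In the plane we can iterate the estimate, provided the entropy inequality may be restarted at suitable times.

\begin{theorem}[Entropy decay in the plane]\label{thm:plane}
Let $d=2$ and $H(\rho_0)<\infty$. There is a weak solution with initial datum $\rho_0$ such that, for $t\ge2$ and $0<\eps\le\frac12$,
\[H(\rho_t)\le C\,t^{-1}\log^{20}t,\qquad T_\eps\le C\,\eps^{-1}\log^{34}(1/\eps).\]
Here $C$ depends only on $U$ and on an upper bound for $H(\rho_0)$. The same bounds hold for every weak solution that satisfies Definition~\ref{def:sol}(ii) starting from almost every time.
\end{theorem}

\begin{proof}
Set $t_0=0$. Suppose the solution is defined on $[0,t_n]$, and let $H_n=H(\rho_{t_n})$. Continue it by a weak solution with datum $\rho_{t_n}$, using Theorem~\ref{thm:exist}. Choose $t_{n+1}\in[t_n+2^n,\,t_n+2^{n+1}]$ such that $I(\rho_{t_{n+1}})\le2^{-n}H_n$, and restart there. The concatenated curve is a weak solution which satisfies the entropy inequality starting from each $t_n$. Also $2^n-1\le t_n\le2^{n+1}$.

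Let $y_n=\max\{1,2^nH_n\}$. For large $n$, Proposition~\ref{prop:plane} applies to $\rho_{t_{n+1}}$ with $\eta=4^{-n}y_n$. It gives $y_{n+1}\le Cn^{10}\sqrt{y_n}$. By induction $y_n\le Cn^{20}$ for $n\geq1$. Since $H(\rho_t)\le H_n$ for $t\ge t_n$, the first bound follows.

With $\eta(\eps)$ as in the previous proof, we have $T_\eps\le t_n+H_n/\eta(\eps)$ for every $n$. Taking $2^n$ comparable to $1/\eps$ gives the second bound.

For the last assertion, the admissible choices of $t_{n+1}$ form a set of positive measure. So we may pick one from which the entropy inequality holds.
\end{proof}

\section{Slow solutions for the Gaussian target}\label{sec:slow}

In this section $\mu=\gamma_d$. We first show that a second entropy limits how far any weak solution can move. We then construct two families of initial data for which this entropy is very small, although the data are not close to $\gamma_d$.

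\subsection{The sliced entropy}
Define
\[S(\rho)=\int_{\Sph}H(\rho^\theta\,|\,\gamma_1)\,d\theta .\]
Projections decrease relative entropy, so $S\le H$. For the Gaussian target, $j^\theta=\partial_p\rho^\theta+p\rho^\theta$ depends only on $\rho^\theta$.

We use the chain rule for the Gaussian relative entropy \cite[Corollary 2.4.10, Section 10.1.2, Theorem 10.4.9]{AGS}, in the following form. Let $(\varrho_t)$ be a narrowly continuous curve in $\Pt(\R)$ with finite initial entropy. Suppose that $\partial_t\varrho+\partial_p(b\varrho)=0$ and $\partial_p\varrho+p\varrho=a\varrho$, where $a,b\in L^2(d\varrho_t\,dt)$ on $(0,T)\times\R$. Then
\[H(\varrho_T\,|\,\gamma_1)-H(\varrho_0\,|\,\gamma_1)=\int_0^T\!\!\int a\,b\,d\varrho_t\,dt .\]

\begin{proposition}\label{prop:S}
Every weak solution satisfies $S(\rho_t)+\int_0^t\|v_s\|_{L^2(\rho_s)}^2ds=S(\rho_0)$. Consequently,
\begin{equation}\label{eq:trap}
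W_2^2(\rho_t,\rho_0)\le t\,S(\rho_0).
\end{equation}
\end{proposition}

\begin{proof}
For each $\theta$, the curve $\rho_t^\theta$ solves the continuity equation on $\R$. Its velocity $b_t^\theta$ is the conditional expectation of $\theta\cdot v_t$ given $x\cdot\theta$ under $\rho_t$. In particular $\|b^\theta_t\|_{L^2(\rho^\theta_t)}\le\|v_t\|_{L^2(\rho_t)}$. By Definition~\ref{def:sol}, the chain rule applies for a.e.\ $\theta$. Integrating it in $\theta$ gives
\[S(\rho_t)-S(\rho_0)=\int_0^t\!\!\int_{\R^d}\int_{\Sph}a_s^\theta(x\cdot\theta)\,\theta\cdot v_s(x)\,d\theta\,d\rho_s\,ds=-\int_0^t\|v_s\|^2_{L^2(\rho_s)}\,ds .\]
Now \eqref{eq:trap} follows from \eqref{eq:speed}.
\end{proof}

\begin{remark}[The projections converge quickly]
The one-dimensional Gaussian logarithmic Sobolev and Talagrand inequalities~\cite[Chapters 21--22]{Vil} give
\[\int W_2^2(\rho^\theta,\gamma_1)\,d\theta\le2S(\rho)\le I(\rho).\]
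Since $S(\rho_t)$ is nonincreasing, $\int W_2^2(\rho_t^\theta,\gamma_1)\,d\theta\le H(\rho_0)/t$ in every dimension. This is the analogue of the estimate in~\cite{CS}. The slowness found below therefore concerns the joint law.
\end{remark}

\subsection{Fine structure in the bulk}

\begin{theorem}[Lower bound in high dimension]\label{thm:slow}
There is an absolute constant $c>0$ with the following property. For $d\ge5$ and $0<\sigma\le\frac1{100}$, there is a finite mixture of Gaussians $\rho_0$ with $H(\rho_0)\le15d$ such that every weak solution with datum $\rho_0$ satisfies
\[W_1(\rho_t,\gamma_d)\ge2\sigma\sqrt d\qquad\text{for }\ 0\le t\le\frac{c\,(30\sigma)^{-(d-3)}}{\sqrt{\log(1/\sigma)}} .\]
\end{theorem}

\begin{proof}
All constants in this proof are absolute. Let $M=\lfloor(30\sigma)^{-d}\rfloor\ge\frac12(30\sigma)^{-d}$. Let $Y_1,\dots,Y_M$ be independent with law $\mathcal N(0,(1-\sigma^2)\mathrm{Id})$, and set
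\[\rho_0=\frac1M\sum_{i=1}^M\mathcal N(Y_i,\sigma^2\mathrm{Id}).\]

\step{1} We bound both entropies by the soft covering argument of information theory~\cite{Cuff}. Let $f$ be the density of $\rho_0$, with $n=d$, or the density of $\rho_0^\theta$, with $n=1$. Pointwise,
\[\Ex f=\gamma_n,\qquad \Ex f^2\le\gamma_n^2+M^{-1}(2\pi\sigma^2)^{-n/2}\gamma_n .\]
For a random variable $Z\ge0$ of mean one, Jensen's inequality gives $\Ex[Z\log Z]\le\log\Ex Z^2$. Taking $Z=f/\gamma_n$, we find
\begin{equation}\label{eq:soft}
\Ex H(f\,|\,\gamma_n)\le\int\log\Big(1+\frac{e^{|x|^2/2}}{M\sigma^n}\Big)\,d\gamma_n .
\end{equation}
For $n=d$ this yields $\Ex H(\rho_0)\le\frac d2+\log(1+2\cdot30^d)\le5d$.

For $n=1$, note that $1/(M\sigma)\le\tau:=60(30\sigma)^{d-1}\le\frac12$. We use $\log(1+y)\le y$ where $x^2\le2\log(1/\tau)$, and $\log(1+y)\le\sqrt y$ elsewhere. Then \eqref{eq:soft} gives $\Ex S(\rho_0)\le C\tau\sqrt{\log(1/\tau)}$.

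By Markov's inequality there is a realization with
\[H(\rho_0)\le15d,\qquad S(\rho_0)\le C(30\sigma)^{d-1}\sqrt{d\log(1/\sigma)} .\]

\step{2} We show that $\rho_0$ is far from $\gamma_d$. The function $g(x)=\min_i|x-Y_i|$ is $1$-Lipschitz, and $\int g\,d\rho_0\le\sigma\sqrt d$. Since $|B_1|\le(2\pi e/d)^{d/2}$, any ball of radius $8\sigma\sqrt d$ has Gaussian measure at most $(8\sqrt e\,\sigma)^d$. Hence
\[\gamma_d(g\le8\sigma\sqrt d)\le(8\sqrt e/30)^d\le\tfrac12 ,\]
and so $\int g\,d\gamma_d\ge4\sigma\sqrt d$. It follows that $W_1(\rho_0,\gamma_d)\ge3\sigma\sqrt d$.

By \eqref{eq:trap}, $W_1(\rho_t,\rho_0)\le\sigma\sqrt d$ whenever $t\,S(\rho_0)\le\sigma^2d$. By Step~$1^\circ$, this covers the stated range of times.
\end{proof}

\begin{remark}
For fixed $d\geq5$, Theorems~\ref{thm:conv} and~\ref{thm:slow} show that the worst-case value of $T_\eps$ over data with $H(\rho_0)\le15d$ is $\eps^{-(d-3)+o(1)}$. For $\sigma=1/100$, reaching the accuracy $\sqrt d/100$ can take time $c\,(10/3)^{d-3}$. By contrast, the Fokker--Planck equation satisfies $W_2(\rho_t,\gamma_d)\le e^{-t}\sqrt{2H(\rho_0)}$, so from the same data it reaches that accuracy by time $7$.
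\end{remark}

\subsection{Oscillations in the tails}
The second construction works in every dimension. It places an oscillation far from the origin, oriented so that it is visible mainly on hyperplanes passing through the bulk of $\gamma_d$.

\begin{theorem}[Lower bound in every dimension]\label{thm:tail}
Let $d\ge2$. There is $c=c(d)>0$ with the following property. For all small $\eps$ there is a smooth density $\rho_0$ with $\frac12\le\rho_0/\gamma_d\le\frac32$ such that every weak solution with datum $\rho_0$ satisfies
\[W_1(\rho_t,\gamma_d)>\eps\qquad\text{for }\ 0\le t\le c\,\eps^{-1}\log^{-3d}(1/\eps).\]
\end{theorem}

\begin{proof}
Let $r\ge2$, $z=re_1$, and $m=e^{-r^2/2}$. Set $\rho_0=\gamma_d+f$, where
\[f(x)=c_0\,m\,e^{-r^2|x-z|^2/2}\sin(r^2x_2).\]
Since $f$ is odd in $x_2$, it has integral zero. With $y=x-z$,
\[|f|/\gamma_d\le c_0(2\pi)^{d/2}\,e^{r|y|-(r^2-1)|y|^2/2}\le c_0(2\pi)^{d/2}e .\]
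We fix $c_0$ so that this is at most $\frac12$.

\step{1} We estimate $S(\rho_0)$. The projection of $e_2$ onto $\theta^\perp$ has squared length $1-\theta_2^2\ge\theta_1^2$. Computing the Gaussian integral over $\theta^\perp$, we get
\[|R_\theta f(p)|\lesssim m\,e^{-r^2\theta_1^2/2}\,e^{-r^2(p-r\theta_1)^2/2}.\]
We bound the relative entropy by the $\chi^2$ divergence, and use $p^2/2\le(p-r\theta_1)^2+r^2\theta_1^2$. This gives
\[S(\rho_0)\le\int_\D|Rf|^2/\gamma_1\lesssim m^2 .\]

\step{2} We show that the oscillation persists. Let $g(x)=(1-r|x-z|)_+\sin(r^2x_2)$. Then $|g|\le1$, $\Lip g\le2r^2$, and $\int g\,d\gamma_d=0$. Rescaling about $z$ shows that $\int g\,d\rho_0\ge c_1mr^{-d}$ for some $c_1=c_1(d)\in(0,1)$.

Let $(X,Y)$ be an optimal coupling of $\rho_0$ and $\rho_t$, and let $W=W_2(\rho_0,\rho_t)$. The event $|X-z|\le2/r$ has probability at most $Cm$. Outside it, $g(X)=0$ and $|g(Y)|\le r^2|X-Y|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:trap},
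\[\Ex|g(X)-g(Y)|\lesssim r^2\big(\sqrt m\,W+W^2\big)\lesssim r^2m\big(\sqrt{tm}+tm\big).\]
Therefore, for a small constant $c_2$,
\begin{equation}\label{eq:persist}
\int g\,d\rho_t\ge\tfrac12c_1mr^{-d}\qquad\text{for }\ t\le c_2\,m^{-1}r^{-2d-4}.
\end{equation}
For these times $W_1(\rho_t,\gamma_d)\ge\frac14c_1mr^{-d-2}$. Given a small $\eps$, choose $r$ so that $\frac18c_1mr^{-d-2}=\eps$. Then $r^2\le2\log(1/\eps)$, and the time in \eqref{eq:persist} is a constant multiple of $\eps^{-1}r^{-3d-6}$. This proves the claim.
\end{proof}

\begin{remark}[Optimality of the entropy decay]
For $0<s\le1$ we have $\log\int e^{sg}d\gamma_d\le s^2\int g^2d\gamma_d\lesssim s^2m$. The variational formula for the entropy then gives $H(\rho_t)\ge s\int g\,d\rho_t-Cs^2m$. Taking $s$ to be a small multiple of $r^{-d}$, we obtain $H(\rho_t)\gtrsim mr^{-2d}$ for the times in \eqref{eq:persist}. Thus both bounds in Theorem~\ref{thm:plane} are optimal up to logarithms.
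\end{remark}

\appendix

\section{The Poisson equation}\label{app:poisson}

For completeness we prove the estimate used in Section~\ref{ssec:proof}; compare~\cite{GDVM}.

\begin{lemma}\label{lem:poisson}
Let $g$ be $1$-Lipschitz with $\int g\,d\mu=0$. There is $\phi\in C^2(\R^d)$ with $L\phi=g$ such that
\[|\phi|\lesssim1+|x|,\qquad|\nabla\phi|\lesssim1,\qquad|\nabla^2\phi|\lesssim(1+|x|)^2,\qquad|\nabla\Delta\phi|\lesssim(1+|x|)^3\ \text{ a.e.}\]
\end{lemma}

\begin{proof}
Let $P_t$ be the Markov semigroup generated by $L$. Under \eqref{ass:U}, Eberle~\cite[Corollary 2]{Eb} proved that there are $C,c>0$ such that
\[W_1(\delta_xP_t,\delta_yP_t)\le Ce^{-ct}|x-y|\qquad\text{for all }x,y\in\R^d,\ t\ge0 .\]
Hence $\Lip(P_tg)\le Ce^{-ct}$. Since $\int P_tg\,d\mu=0$, also $|P_tg|\lesssim e^{-ct}(1+|x|)$. The function $\phi=-\int_0^\infty P_tg\,dt$ therefore satisfies the first two bounds, and in distributions
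\[\Delta\phi=g+\nabla U\cdot\nabla\phi .\]

We apply the interior estimates for the Laplacian~\cite[Chapters 4 and 8]{GT} on balls about $x$. The right-hand side is at most $C(1+|x|)$ on the ball of radius $2$. So the $C^{1,1/2}$ norm of $\phi$ on the unit ball is at most $C(1+|x|)$. The right-hand side then has $C^{1/2}$ norm at most $C(1+|x|)^2$ on that ball. Schauder's estimate gives $\phi\in C^2$ and the third bound. Differentiating the equation gives the fourth.
\end{proof}

\end{document}
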